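\documentclass{amsart}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[A Lyapunov function]{A Lyapunov Function for a Class of Nonlinear PDE with non-local term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global asymptotic stability theorem of Conlon and Dabkowski for a class of non-local first order PDE related to the Lifshitz-Slyozov-Wagner model. A Lyapunov function takes the place of Volterra equations, delay equations and optimal control. The proof needs fewer hypotheses and gives the optimal exponential rate. We also show that the global existence assertion included in their theorem is false as stated. The correct statement is an alternative: a solution either breaks down in finite time or converges exponentially to the equilibrium.
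\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the large time behavior of a first order PDE whose only nonlinearity is a scalar coefficient depending non-locally on the solution. Conlon and Dabkowski \cite{cd} introduced the equation as a relative of the Lifshitz-Slyozov-Wagner (LSW) model of coarsening \cite{ls,w}. Their main theorem says that solutions converge exponentially to an equilibrium. They first prove local stability by means of Volterra equations, as Niethammer and Vel\'azquez \cite{nv} had done for the LSW model. They then convert the PDE into a differential delay equation, solve four optimal control problems to obtain extremal properties of its nonlinearity, and apply a method of Yorke \cite{yorke}. The sequel \cite{cd2} follows a similar plan for the LSW model itself. We know of no other proof of the theorem.

In $\S3$ we replace all of these steps by a Lyapunov function, which \cite{cd} reports having been unable to find. The statement of the theorem also needs a correction, since solutions need not exist for all time. We prove convergence for every solution which does.

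Fix $p>0$. The equation is
\begin{equation}\label{pde}
\xi_t-h(y)-\xi_y+\rho(\xi(\cdot,t))\,[\xi-y\xi_y]=0,\qquad y>0,\ t>0,
\end{equation}
with initial data $\xi(\cdot,0)=\xi_0$. Throughout, \emph{decreasing} means non-increasing, and $h:(0,\infty)\to\R$ is a $C^2$ decreasing function with
\begin{equation}\label{hyph}
h_\infty=\lim_{y\to\infty}h(y)>0,\qquad H=\sup_{y>0}\,\bigl[\,y|h'(y)|+y^2|h''(y)|\,\bigr]<\infty .
\end{equation}
In particular $h$ grows at most logarithmically as $y\to0$. We use the norms
\[
\|\zeta\|_{m,\infty}=\sup_{y>0}\sum_{k=0}^m y^k|\zeta^{(k)}(y)| .
\]
The bounded equilibrium for $\rho=1/p$ is
\begin{equation}\label{xip}
\xi_p(y)=(p+y)\int_y^\infty\frac{p\,h(z)}{(p+z)^2}\,dz .
\end{equation}
It satisfies $ph_\infty\le\xi_p\le ph$, $(p+y)\xi_p'=\xi_p-ph$ and $(p+y)\xi_p''=-ph'$. Hence $\xi_p$ is decreasing and $\|\xi_p\|_{2,\infty}<\infty$.

The coefficient $\rho$ is built from a positive functional $I$ on bounded continuous functions $\zeta:(0,\infty)\to[0,\infty)$. Write $[f,g]=\int_0^\infty fg\,dy$, and let $dI(\zeta)$ be the gradient of $I$ for this pairing. We assume:
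\begin{itemize}
\item[(i)] For some $\ve_0>0$, $I(\zeta)$ depends only on the restriction of $\zeta$ to $[\ve_0,\infty)$.
\item[(ii)] $dI(\zeta)\in L^1$, and $\|dI(\zeta_1)-dI(\zeta_2)\|_{L^1}\le C\|\zeta_1-\zeta_2\|_\infty$.
\item[(iii)] $dI(\zeta)\le0$ and $I(\zeta)+[dI(\zeta),h]\ge0$ for all $\zeta$, and the second inequality is strict for $\zeta=\xi_p$.
\end{itemize}
Conditions (i), (ii) are (a), (b) of \cite{cd}. Condition (iii) is weaker than their (d), and their (c) is not needed. We set $\rho(\zeta)=N(\zeta)/Q(\zeta)$, where
\begin{equation}\label{NQ}
N(\zeta)=I(\zeta)+[dI(\zeta),h+\zeta'],\qquad Q(\zeta)=pI(\zeta)+[dI(\zeta),\zeta-y\zeta'] .
\end{equation}
By (iii), $N(\zeta)\ge0$ for decreasing $\zeta$. Since $\xi_p-y\xi_p'=p(h+\xi_p')$, we also have
\begin{equation}\label{Qp}
Q(\xi_p)=pN(\xi_p)>0 .
\end{equation}

Call $\zeta$ \emph{admissible} if it is $C^2$, non-negative and decreasing, with $\|\zeta\|_{2,\infty}<\infty$ and $Q(\zeta)>0$. These are the initial data allowed in \cite{cd}. A \emph{solution} is a non-negative $C^1$ function satisfying \eqref{pde}, such that $\|\xi(\cdot,t)\|_{1,\infty}<\infty$ and $Q(\xi(\cdot,t))>0$ at each time, and such that $\rho(t)=\rho(\xi(\cdot,t))$ is continuous. In $\S2$ we prove:

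\begin{theorem}\label{exist}
Assume \eqref{hyph} and {\rm(i)--(iii)}, and let $\xi_0$ be admissible. Then \eqref{pde} has a unique solution on a maximal interval $[0,T_*)$, and $\xi(\cdot,t)$ is admissible for $t<T_*$. If $T_*<\infty$, then $Q(\xi(\cdot,t))\to0$ as $t\to T_*$.
\end{theorem}

For stability we need one further condition,
\begin{equation}\label{conv}
yh''(y)+h'(y)\ge0,\qquad y>0 .
\end{equation}

\begin{theorem}\label{main}
Assume the hypotheses of Theorem \ref{exist}, and also \eqref{conv}. If $T_*=\infty$, then $\inf_{t\ge0}Q(\xi(\cdot,t))>0$, and there is a constant $C$ such that
\begin{equation}\label{rate}
\|\xi(\cdot,t)-\xi_p\|_{2,\infty}+|\rho(t)-1/p|\le Ce^{-t/p},\qquad t\ge0 .
\end{equation}
\end{theorem}

Theorem 1.2 of \cite{cd} assumes in addition that $y^2h''(y)$ is decreasing, and it bounds the norm in \eqref{rate} by $C_qe^{-t/q}$ for each $q>p$. The exponent in \eqref{rate} is optimal: for $h\equiv1$, $I\equiv1$ and constant $\xi_0$ one has $\xi-p=(\xi_0-p)e^{-t/p}$.

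The hypothesis $T_*=\infty$ does not appear in \cite{cd}, because Theorem 1.1 of that paper asserts that it always holds. That assertion is false. Proposition \ref{break} gives an example with $T_*<1$ which meets all the hypotheses of both theorems of \cite{cd}. Thus Theorem 1.2 of \cite{cd} cannot be proved literally as stated, and Theorem \ref{main} establishes its conclusion for exactly those data for which the conclusion makes sense. In $\S5$ we also show that $T_*=\infty$ for data near $\xi_p$, and for all data when $I$ belongs to an explicit family.

The proof of Theorem \ref{main} occupies $\S3$ and $\S4$. It compares the residual $\eta$ of the equilibrium equation with a weight $w$ which increases along characteristics. Several ingredients come from earlier work. The construction of solutions in $\S2$ follows $\S2$ of \cite{cd}, and \eqref{sign} below is their (3.2). At equilibrium $w$ is the function whose monotonicity is used for the linearized problem in Lemma 3.1 of \cite{cd}. The first crossing argument in Lemma \ref{key} is of a kind familiar for delay equations \cite[Chapter 5]{hale}, \cite{yorke}, \cite[\S6]{cd}, and is akin to Levin's a priori bounds for Volterra equations \cite{levin}. What we add is that the monotonicity of $w$ holds exactly along every solution of the nonlinear equation, and that it makes the oscillation of $\eta/w$ a Lyapunov function.

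\section{Existence and Uniqueness}

First let $\rho(t)$ be a given continuous function and $\xi_0$ be admissible. Put
\[
E(t)=\exp\int_0^t\rho(s)\,ds,\qquad L=\pa_t-(1+\rho(t)y)\,\pa_y .
\]
Then \eqref{pde} reads $L\xi=h-\rho\xi$. We regard $L$ as differentiation along characteristics. The characteristic ending at $(y,t)$ is
\begin{equation}\label{char}
y(s)=\frac1{E(s)}\Bigl[E(t)y+\int_s^tE(s')\,ds'\Bigr],\qquad 0\le s\le t .
\end{equation}
Integrating along it and then differentiating in $y$, we find that the unique solution of the linear equation satisfies, for $k=0,1,2$,
\begin{equation}\label{rep}
\pa_y^k\xi(y,t)=E(t)^{k-1}\xi_0^{(k)}(y(0))+\int_0^t\Bigl[\frac{E(t)}{E(s)}\Bigr]^{k-1}h^{(k)}(y(s))\,ds .
\end{equation}
Hence $\xi\ge0$, $\xi_y\le0$, the functions $\xi,\xi_y$ are $C^1$, and
\begin{equation}\label{L}
L\xi=h-\rho\xi,\qquad L\xi_y=h',\qquad L\xi_{yy}=h''+\rho\xi_{yy} .
\end{equation}

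For a solution of the nonlinear problem, $\xi_y\le0$ gives $N\ge0$, so that $\rho\ge0$. Whenever $\rho\ge0$, the function $E$ is non-decreasing and
\begin{equation}\label{geom}
y(s)\ge y+t-s,\qquad s\mapsto E(s)y(s)\ \text{is decreasing}.
\end{equation}
Multiplying \eqref{rep} by $y^k$ and using \eqref{geom}, we obtain
\begin{equation}\label{bound}
\|\xi(\cdot,t)\|_{2,\infty}\le\|\xi_0\|_{2,\infty}+\int_0^th(s)\,ds+Ht .
\end{equation}

Let $|\zeta|_*=\sup_{y\ge\ve_0}[\,|\zeta(y)|+y|\zeta'(y)|\,]$. By (i), $dI(\zeta)$ vanishes on $(0,\ve_0)$ and depends only on the restriction of $\zeta$ to $[\ve_0,\infty)$. By (ii), therefore, $\|dI\|_{L^1}$, $N$ and $Q$ are bounded and Lipschitz for $|\cdot|_*$ on sets where $|\cdot|_*$ is bounded.

\begin{lem}\label{local}
For each $M>0$ there is $T>0$ such that \eqref{pde} has a solution on $[0,T]$ for all admissible $\xi_0$ with $\|\xi_0\|_{2,\infty}\le M$ and $Q(\xi_0)\ge1/M$. Any two solutions with data $\xi_0$ agree near $t=0$.
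\end{lem}

\begin{proof}
Constants in this proof depend only on $M,p,h,I$. Choose $R$ with $\rho(\xi_0)\le R-1$ for all such data. For $T\le1$ let $\mathcal E$ be the set of continuous functions $r:[0,T]\to[0,R]$, with the uniform metric. Let $\xi^r$ be given by \eqref{rep} with $\rho=r$. By \eqref{bound} and the first two equations in \eqref{L},
\[
|\xi^r(\cdot,t)-\xi^r(\cdot,t')|_*\le C|t-t'| .
\]
Replacing $r_1$ by $r_2$ changes $\log y(s)$ and $\log[E(t)/E(s)]$ by at most $T\|r_1-r_2\|_\infty$. Both $f=\xi_0$ and $f=h$ are bounded on $[\ve_0,\infty)$ and satisfy
\[
|f(z_1)-f(z_2)|+y|f'(z_1)-f'(z_2)|\le C|\log(z_1/z_2)|,\qquad z_1,z_2\ge y .
\]
So \eqref{rep} gives
\[
|\xi^{r_1}(\cdot,t)-\xi^{r_2}(\cdot,t)|_*\le CT\|r_1-r_2\|_\infty .
\]
For small $T$ these estimates show that $Q(\xi^r(\cdot,t))\ge1/(2M)$, and that the map taking $r$ to the function $t\mapsto\rho(\xi^r(\cdot,t))$ is a contraction of $\mathcal E$ into itself. Its fixed point gives a solution. The coefficient of any solution takes values in $[0,R]$ on a short interval, so it is the fixed point on that interval.
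\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By \eqref{rep} and \eqref{bound}, a solution is admissible at each time. Lemma \ref{local} can therefore be applied at any time, and it yields a unique maximal solution. Suppose $T_*<\infty$ and $Q(\xi(\cdot,t_n))\ge c>0$ along a sequence $t_n\to T_*$. By \eqref{bound} and Lemma \ref{local}, the solution extends beyond $t_n$ for a time independent of $n$. This contradicts maximality.
\end{proof}

\section{A Lyapunov Function}

In this section and the next we assume \eqref{conv}, which implies $yh''\ge|h'|$. For the solution of Theorem \ref{exist} define
\begin{equation}\label{def}
\eta=\frac{\xi}{p}-\Bigl(1+\frac yp\Bigr)\xi_y-h,\qquad w=h-yh'+\xi_y,\qquad u=\rho-\frac1p .
\end{equation}
Since $\xi_y\le0$, we have
\begin{equation}\label{wh}
w\le C_0h,\qquad C_0=1+H/h_\infty .
\end{equation}

\begin{lem}\label{ident}
For $0\le t<T_*$,
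\begin{gather}
u=-[dI(\xi),\eta]\,/\,Q(\xi),\label{sign}\\
L(E\eta)=-Eu\,w,\label{eta}\\
Lw=h'+yh''+\rho y^2h''\ \ge\ \rho y^2h''\ \ge\ 0 .\label{w}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{NQ} we have $pN-Q=-p[dI,\eta]$, which is \eqref{sign}. From \eqref{L} and $Ly=-(1+\rho y)$,
\[
L\eta=\frac{h-\rho\xi}{p}+\frac{1+\rho y}{p}\,\xi_y-\Bigl(1+\frac yp\Bigr)h'+(1+\rho y)h' .
\]
Adding $\rho\eta$ leaves $(1/p-\rho)(h+\xi_y-yh')=-uw$, which gives \eqref{eta}. Finally $Lw=(1+\rho y)yh''+h'$, and \eqref{w} follows from \eqref{conv} and $\rho\ge0$.
\end{proof}

In the next two lemmas $J$ is either $(0,\infty)$ or $[\ve_0,\infty)$. We write
\[
X(t)=\int_0^tE(s)u(s)\,ds .
\]

\begin{lem}\label{key}
Suppose that at $t=0$ we have $w>0$ and $-\alpha w\le\eta\le\beta w$ on $J$, with constants $\alpha,\beta\ge0$. Then for all $t<T_*$ we have $w>0$ on $J$, and
\begin{equation}\label{inv}
-\alpha\le X\le\beta,\qquad -(\alpha+X)\,w\le E\eta\le(\beta-X)\,w\quad\text{on }J .
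\end{equation}
\end{lem}

\begin{proof}
A characteristic ending in $J$ lies in $J$ at all earlier times, so $w$ stays positive by \eqref{w}. Fix $\ve>0$ and put $\gamma(t)=\beta+\ve(1+t)-X(t)$. By \eqref{eta},
\[
L(\gamma w-E\eta)=\ve w+\gamma\,Lw .
\]
Initially $\gamma>0$ and $\gamma w-E\eta\ge0$ on $J$. Hence $E\eta\le\gamma w$ on $J$ up to and including the first time, if there is one, at which $\gamma$ vanishes. At such a time $\eta\le0$ on $J$. Since $dI\le0$, \eqref{sign} then gives $u\le0$, and so $\gamma'=\ve-Eu>0$. This is impossible at a first zero. Thus $\gamma>0$ and $E\eta\le\gamma w$ for all $t$, and letting $\ve\to0$ gives the upper bounds in \eqref{inv}. The lower bounds follow by the same argument with $(\eta,u,X,\beta)$ replaced by $(-\eta,-u,-X,\alpha)$.
\end{proof}

\begin{rem}
Let $\Lambda=\sup_J(\eta/w)^++\sup_J(\eta/w)^-$, which is a functional of $\xi(\cdot,t)$ alone. Choose the smallest possible $\alpha,\beta$ and add the two bounds on $\eta$ in \eqref{inv}. The terms in $X$ cancel, leaving $E(t)\Lambda(t)\le\Lambda(0)$. Since the equation is autonomous, $\Lambda(t)\le\Lambda(s)\exp[-\int_s^t\rho]$ for $s\le t$. Thus $\Lambda$ is a Lyapunov function on the set where $w>0$ and $\Lambda<\infty$.
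\end{rem}

\begin{lem}\label{invert}
If $|\eta|\le\delta h$ on $J$ at some time, then at that time $\zeta=\xi-\xi_p$ satisfies $|\zeta|+y|\zeta_y|\le C\delta$ on $J$. The constant $C$ depends only on $p$ and $h$.
\end{lem}

\begin{proof}
The function $\zeta$ is bounded, and
\begin{equation}\label{zeta}
\zeta-(p+y)\zeta_y=p\eta .
\end{equation}
So $\zeta$ is given by \eqref{xip} with $\eta$ in place of $h$, whence $|\zeta|\le\delta\xi_p$ on $J$. Then \eqref{zeta} gives $y|\zeta_y|\le\delta[\xi_p+pyh/(p+y)]$, and the bracket is bounded.
\end{proof}

\section{Global Asymptotic Stability}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now depend on the solution, but not on $y$ or $t$. By \eqref{bound} and the continuity of $\rho$, the estimate \eqref{rate} holds on every bounded time interval. We are therefore free to move the origin of time forward.

By \eqref{w} and \eqref{geom},
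\[
w(y,t)\ge w(y(0),0)\ge h_\infty-\|\xi_0\|_{1,\infty}/t .
\]
So after moving the origin we may assume that $w\ge h_\infty/2$ at $t=0$. The function $\eta+w=(\xi-y\xi_y)/p-yh'$ is bounded at that time, so $|\eta|\le\kappa w$ on $(0,\infty)$ for some $\kappa$. Lemma \ref{key} with $\alpha=\beta=\kappa$, together with \eqref{wh}, gives for all $y>0$ and $t\ge0$
\begin{equation}\label{decay}
|X|\le\kappa,\qquad |\eta|\le 2\kappa C_0\,h/E .
\end{equation}

The bound on $X$ forces $E$ to grow exponentially. Let $\tau(t)=\int_0^tE(s)\,ds\ge t$. Then $X=E-1-\tau/p$, so $\tau'=E\ge(\tau-p\kappa)/p$. It follows that $\tau-p\kappa\ge pe^{(t-t_1)/p}$ for $t\ge t_1=p(\kappa+1)$. Since also $E\ge1$, we conclude that
\begin{equation}\label{E}
E(t)\ge e^{t/p-\kappa-1},\qquad t\ge0 .
\end{equation}

By \eqref{decay} and Lemma \ref{invert}, $\|\xi(\cdot,t)-\xi_p\|_{1,\infty}\le C/E(t)$. Hence the positive continuous function $Q(\xi(\cdot,t))$ tends to $Q(\xi_p)>0$, and so has a positive infimum. Now \eqref{sign} and \eqref{decay} give $|u|\le C/E$. In view of \eqref{E}, this proves all of \eqref{rate} except the bound on the second derivative.

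For that bound we use $\eta_y=-(1+y/p)\xi_{yy}-h'$. From \eqref{L} we get $L\eta_y=-u(\xi_{yy}-yh'')$. Since $|\xi_{yy}|\le|\eta_y|+|h'|\le|\eta_y|+yh''$, it follows that
\[
|L\eta_y|\le|u|\,(|\eta_y|+2yh'') .
\]
Fix $(y,t)$ with $t\ge1$, and along the characteristic \eqref{char} set
\[
V(s)=E(s)y(s)\,|\eta_y(y(s),s)|,\qquad g(s)=y(s)^2h''(y(s)) .
\]
Since $E(s)y(s)$ is decreasing and $E|u|\le C$,
\begin{equation}\label{gron}
V(s)\le V(0)+\int_0^s\bigl[\,|u|V+Cg\,\bigr]\,ds',\qquad 0\le s\le t .
\end{equation}
Here $V(0)\le C$, because $y(0)\ge1$ and $\|\xi(\cdot,0)\|_{2,\infty}<\infty$. Choose $t_2$ so that $\rho(s)\ge1/(2p)$ for $s\ge t_2$. If $t-1\ge t_2$, then \eqref{w}, \eqref{wh} and $y(t-1)\ge1$ give
\[
\int_{t_2}^{t-1}g\,ds\le 2p\,w(y(t-1),t-1)\le 2pC_0h(1) .
\]
The rest of $[0,t]$ has length at most $t_2+1$, and $g\le H$. So in all cases $\int_0^tg\,ds\le C$. Since $u$ is integrable, Gronwall's inequality applied to \eqref{gron} gives $V(t)\le C$. Finally, differentiating \eqref{zeta} gives $(p+y)\zeta_{yy}=-p\eta_y$, whence
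\[
y^2|\zeta_{yy}|\le py|\eta_y|\le C/E(t) .
\]
Together with \eqref{E}, this completes the proof.
\end{proof}

\section{Breakdown and Global Existence}

This section is not needed for the proof of Theorem \ref{main}. We show that both of the cases $T_*<\infty$ and $T_*=\infty$ occur.

\begin{proposition}\label{break}
Let $p=1$, $h(y)=\frac12[1+\log(1+1/y)]$, $\xi_0(y)=10+1/(1+y)$, and
\[
I(\zeta)=\Phi\Bigl(\int_1^2\zeta\,dy\Bigr),\qquad \Phi(z)=\frac{3-\tanh(z-6)}2 .
\]
Then all the hypotheses of Theorems 1.1 and 1.2 of \cite{cd} hold, but $T_*<1$.
\end{proposition}

\begin{proof}
We have $-yh'=1/[2(1+y)]$ and $y^2h''=(1+2y)/[2(1+y)^2]$. Both are positive, bounded and decreasing, so $h$ satisfies \eqref{hyph}, \eqref{conv} and the extra condition in \cite{cd}. Also $h\le1$ on $[1,2]$.

Write $z=\int_1^2\zeta\,dy$. Then $dI(\zeta)=\Phi'(z)\mathbf 1_{[1,2]}$, where $\Phi>1$, $-\frac12\le\Phi'<0$ and $\Phi''$ is bounded. So (i) and (ii) hold with $\ve_0=1$. Moreover $I>1$, $dI\le0$ and $I+[dI,h]\ge\frac12$, which are conditions (c) and (d) of \cite{cd}. For $\xi_0$ we have $10<z<11$, $|\Phi'(z)|\le2e^{-8}$ and $\xi_0-y\xi_0'\le11$. Hence $Q(\xi_0)\ge1-22e^{-8}>0$, and $\xi_0$ is admissible.

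Now let $z(t)=\int_1^2\xi(y,t)\,dy$. Since $\xi_y\le0$, we have $Q\le\Phi(z)+z\Phi'(z)$, and the right side equals $-\frac32$ at $z=6$. Therefore $z(t)>6$ for all $t<T_*$. It follows that $\int_1^2\eta\,dy\ge z-1>0$, so $\rho\ge1$ by \eqref{sign}. Integrating \eqref{pde} over $[1,2]$ gives $z'\le1-\rho z\le-5$. Thus $T_*\le(z(0)-6)/5<1$.
\end{proof}

\begin{rem}
The proof of Theorem 1.1 in \cite{cd} fails at the claim that $Q(\xi(\cdot,t))$, there called $F(t)$, is Lipschitz in $t$ up to the breakdown time. The time derivative of $\xi$ contains the factor $\rho$, which is unbounded when $Q\to0$.
\end{rem}

\begin{proposition}
Assume \eqref{hyph}, \eqref{conv} and {\rm(i)--(iii)}. There is $\delta>0$ such that $T_*=\infty$ for all admissible $\xi_0$ with $|\xi_0-\xi_p|_*\le\delta$.
\end{proposition}

\begin{proof}
At $\xi_p$ we have $\eta=0$, and so $w=(\xi_p-y\xi_p')/p-yh'\ge h_\infty$. For small $\delta$, therefore, the data satisfy $w\ge h_\infty/2$ and $|\eta|\le C\delta w$ on $J=[\ve_0,\infty)$, with $C$ independent of $\xi_0$. Since $E\ge1$, Lemmas \ref{key} and \ref{invert} and \eqref{wh} give $|\xi(\cdot,t)-\xi_p|_*\le C\delta$ for all $t<T_*$. If $\delta$ is small enough, then $Q(\xi(\cdot,t))\ge Q(\xi_p)/2$, and Theorem \ref{exist} shows that $T_*=\infty$.
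\end{proof}

Our last result concerns a subfamily of the model functionals (1.11) of \cite{cd}. A related integration by parts appears in $\S2$ of \cite{cd2}.

\begin{proposition}
Assume \eqref{hyph}. Let $q>0$, $c\,\ve_0\ge qh(\ve_0)$, and
\[
I(\zeta)=\int_{\ve_0}^\infty\frac{y^{q-p-1}}{[cy+\zeta(y)]^q}\,dy .
\]
Then {\rm(i)--(iii)} hold, every non-negative decreasing $C^2$ function $\xi_0$ with $\|\xi_0\|_{2,\infty}<\infty$ is admissible, and $T_*=\infty$ for all such data.
\end{proposition}

\begin{proof}
On $[\ve_0,\infty)$ we have $dI(\zeta)=-qy^{q-p-1}[cy+\zeta]^{-q-1}$. This gives (i) and (ii), and also (iii) because $cy>qh(y)$ for $y>\ve_0$. The integrand of $Q$ is an exact derivative:
\[
Q(\zeta)=-\int_{\ve_0}^\infty\frac{d}{dy}\,\frac{y^{q-p}}{[cy+\zeta(y)]^q}\,dy=\frac{\ve_0^{\,q-p}}{[c\ve_0+\zeta(\ve_0)]^q}>0 .
\]
By \eqref{bound}, $Q(\xi(\cdot,t))$ is bounded away from zero on bounded time intervals. Theorem \ref{exist} now gives $T_*=\infty$.
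\end{proof}

\end{document}
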